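\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{question}[subsection]{Question}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Jumping lines and moduli of logarithmic bundles]
{Jumping lines and moduli of the logarithmic bundles of line arrangements in $\PP^2$}
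\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a very general stable rank two bundle on the complex projective plane, with large discriminant, is not a twist of the logarithmic bundle of any line arrangement, whatever the number of lines and the multiplicities of the intersection points. The reason is that a stable logarithmic bundle either has a jumping line of high order, or is defined over a field of bounded transcendence degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A:f=0$ be an arrangement of $d$ distinct lines in the complex projective plane $\PP^2$, where $f\in S=\C[x,y,z]$. The syzygies of the partial derivatives of $f$ form a graded $S$-module $AR(f)$, whose initial degree is denoted by $mdr(f)$. The associated sheaf $E_\A$ is a rank two vector bundle with $c_1(E_\A)=1-d$. Up to a twist, it is the bundle of vector fields tangent to $\A$. We call a rank two bundle $E$ on $\PP^2$ \emph{logarithmic} if $E\cong E_\A(k)$ for some line arrangement $\A$ and some integer $k$.

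The \emph{discriminant} $\Delta=c_2(E)-c_1(E)^2/4$ is unchanged by twisting. The stable bundles of discriminant $\Delta$, taken up to twist, form a smooth moduli space $\M_\Delta$ of dimension $4\Delta-3$, see \cite{HL}. For arrangements with only double points, I.~Dolgachev and M.~Kapranov obtained the following result in \cite{DK}.

\begin{thm}
\label{thmDK}
Let $\A$ be a nodal arrangement of $d\geq 7$ lines, not all tangent to a smooth conic. Then $E_\A$ is stable, and $\A$ is the only nodal arrangement of $d$ lines having this bundle.
\end{thm}

Nodal arrangements thus give $2d$ parameters in a moduli space of dimension $d^2-4d$. Further Torelli theorems are proved in \cite{V,FMV}, and the bundles of arrangements with multiple points are studied in \cite{FV,MV,AAS}. Recent work on the Bourbaki degree of $AR(f)$ and on its possible values includes \cite{JNS,ALS,NN}.

Here we consider the inverse problem for the bundle itself: \emph{is every rank two bundle on $\PP^2$ logarithmic?} We know of no earlier answer. Once multiple points are allowed, counting parameters does not decide the question. Indeed, a single space $\M_\Delta$ may receive arrangements with arbitrarily many lines, depending on arbitrarily many parameters, see Example \ref{exMany}.

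Our answer is negative, and it involves three invariants of $E$, all unchanged by twisting. The first one is
$$\sigma(E)=\min\{k \ : \ H^0(E(k))\neq 0\}+\frac{c_1(E)}{2}.$$
Thus $E$ is stable exactly when $\sigma(E)>0$, and $\sigma(E_\A)=mdr(f)-(d-1)/2$. The second one is the maximal order of a jumping line,
$$\gamma(E)=\max\Big\{\frac{|p-q|}{2} \ : \ E|_L\cong\OO_L(p)\oplus\OO_L(q) \text{ for some line } L\Big\}.$$
The third one, $\td(E)$, is the least transcendence degree over $\Q$ of a subfield of $\C$ over which $E$ is defined. We prove two results.

\begin{thm}
\label{thmA}
Let $E$ be a stable logarithmic bundle on $\PP^2$ and let $0<\eps<1$. If $\gamma(E)\leq(1-\eps)\sigma(E)$, then
$$\td(E)\leq \frac{C}{\eps^2},$$
where $C$ is an absolute constant. One may take $C=2\cdot 10^{10}$.
\end{thm}

\begin{thm}
\label{thmB}
The logarithmic bundles in $\M_\Delta$ lie in a countable union of closed subvarieties of codimension at least $2\sqrt{\Delta}-3\cdot 10^5$. In particular, for all large $\Delta$, a very general bundle in $\M_\Delta$ is not a twist of $E_\A$ for any line arrangement $\A$.
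\end{thm}

The bound in Theorem \ref{thmA} depends neither on the Chern classes nor on the number of lines. No such bound exists when $\gamma(E)=\sigma(E)$, as Example \ref{exNodal} shows. We have not tried to optimize the constants. Our method does not determine the small values of $\Delta$ for which the general bundle is logarithmic, and it gives no counterexample over a number field, see Question \ref{q1}.

The proof combines elementary properties of $AR(f)$ with the rank bound for block design matrices of Z.~Dvir, A.~Garg, R.~Oliveira and J.~Solymosi \cite{DGOS}. These authors deduced from their bound a rigidity theorem for point configurations with many well distributed collinear triples. That theorem does not cover arrangements in which two pencils contain almost all the lines, and these need not be rigid. We treat them by an isoperimetric argument in the affine group of $\C$.

\section{Jumping lines and intersection points}

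Let $\alpha_H$ be an equation of the line $H$. Let $D(\A)$ be the module of derivations $\theta$ of $S$ with $\theta(\alpha_H)\in(\alpha_H)$ for all $H\in\A$, graded by the degree of the coefficients. If $\theta_E$ is the Euler derivation and $L\in\A$, then
\begin{equation}
\label{eqAR}
AR(f)\cong D(\A)/S\theta_E\cong\{\theta\in D(\A) \ : \ \theta(\alpha_L)=0\},
\end{equation}
see \cite{OT}. Throughout we assume $d\geq2$ and set
$$e=\frac{d-1}{2},\qquad \sigma=\sigma(E_\A),\qquad \gamma=\gamma(E_\A).$$
The multiplicity $m_p$ of a point $p$ is the number of lines of $\A$ through $p$. For any line $L$, in $\A$ or not, $n_L$ denotes the number of points in which $L$ meets the lines of $\A$ other than $L$.

The maps used in the next proof are the standard ones of addition-deletion theory, compare \cite{OT,Abe,FV}.

\begin{lem}
\label{lemN}
(i) If $L\in\A$, then $n_L\leq e+1+\gamma$.

\noindent (ii) If $L\notin\A$, then $n_L\geq e+1-\gamma$.

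\noindent (iii) For every point $p$ one has $d-m_p\geq e+\sigma$.
\end{lem}

\proof
Both summands of $E_\A|_L$ have degree at least $-e-\gamma$. Hence a nonzero map $E_\A\to\OO_L(k)$ forces $k\geq-e-\gamma$.

(i) A derivation in $D(\A)$ restricts to a logarithmic derivation of the $n_L$ points on $L$. Modulo the Euler derivation, the latter form a free $S/(\alpha_L)$-module with one generator, of degree $n_L-1$. This gives a map $E_\A\to\OO_L(1-n_L)$. It is nonzero on $(f/\alpha_L)\partial_v$, where $v\neq0$ is a constant vector with $\alpha_L(v)=0$.

(ii) Consider the map $D(\A)\to S/(\alpha_L)$, $\theta\mapsto\theta(\alpha_L)$. It kills $\theta_E$, and it is nonzero on $f\partial_v$ if $\alpha_L(v)\neq0$. Let $p\in L$ have $m_p\geq2$. Choose coordinates with $p=(0:0:1)$, and let $g(x,y)=0$ be the union of the lines of $\A$ through $p$. By Saito's criterion, every $\theta\in D(\A)$ is an $S$-linear combination of $\partial_z$, $x\partial_x+y\partial_y$ and $g_y\partial_x-g_x\partial_y$. Hence $\theta(\alpha_L)|_L$ vanishes at $p$ to order at least $m_p-1$. These orders add up to $d-n_L$, so we get a nonzero map $E_\A\to\OO_L(n_L-d)$.

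(iii) Let $g$ be the product of the equations of the lines of $\A$ missing $p$, and let the vector $v$ represent $p$. Then $g\partial_v\in D(\A)$ has degree $d-m_p$ and is not a multiple of $\theta_E$. So $d-m_p\geq mdr(f)=e+\sigma$.
\endproof

Let $X,Y\subset\C$ be finite sets and let $T$ be a finite set of invertible affine maps $\C\to\C$. We denote by $\A(X,Y,T)$ the arrangement formed by the line at infinity $z=0$ and the affine lines
$$x=c \ \ (c\in X),\qquad y=c \ \ (c\in Y),\qquad x=\varphi(y) \ \ (\varphi\in T).$$

\begin{lem}
\label{lemDel}
Suppose that every map in $T$ has the form $y\mapsto\zeta y$ with $\zeta^\kappa=1$, and that $X\cap Y$ contains $o=\{c \ : \ c^\kappa=c_0\}$, where $c_0\neq0$. Then
$$E_{\A(X,Y,T)}\cong E_{\A(X\setminus o,Y\setminus o,T)}(-\kappa).$$
\end{lem}

\proof
Put $P=\prod_{c\in X}(x-cz)$ and $Q=\prod_{c\in Y}(y-cz)$. By \eqref{eqAR}, the module $AR(f)$ is isomorphic to the module of derivations $uP\partial_x+vQ\partial_y$, with $u,v\in S$, such that
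$$uP-\zeta vQ\in(x-\zeta y)$$
for all the multipliers $\zeta$ occurring in $T$. The factor $x^\kappa-c_0z^\kappa$ of $P$ and the factor $y^\kappa-c_0z^\kappa$ of $Q$ have the same nonzero image in the domain $S/(x-\zeta y)$. Removing both factors therefore leaves the conditions on $(u,v)$ unchanged, and lowers all degrees by $\kappa$.
\endproof

\begin{ex}
\label{exMany}
For $X=\{1\}$, $Y=\{2\}$ and $T=\{\pm\mathrm{id}\}$ we get a nodal arrangement of five lines, whose bundle is stable. Add $\pm c_1,\ldots,\pm c_s$ to both $X$ and $Y$, with the $c_i$ general. The resulting arrangements have $5+4s$ lines and depend on $s$ parameters. By Lemma \ref{lemDel} they all have the same bundle, up to twist.
\end{ex}

\begin{ex}
\label{exNodal}
For a nodal arrangement of $d\geq7$ lines, the Steiner resolution of \cite{DK} reads
$$0\to\OO(1-d)^{d-3}\to\OO(2-d)^{d-1}\to E_\A\to0.$$
Hence $\sigma=(d-3)/2$, and $\gamma\leq\sigma$ because $E_\A(d-2)$ is globally generated. Since $n_L=d-1$ for $L\in\A$, Lemma \ref{lemN} (i) gives $\gamma=\sigma$. If the $2d$ affine coefficients of the lines are algebraically independent, then $\td(E_\A)=2d$ by Theorem \ref{thmDK}. So the hypothesis of Theorem \ref{thmA} cannot be weakened to $\gamma\leq\sigma$.
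\end{ex}

\section{Fixed points, moving points and almost invariant sets}

Let $F\subset\C$ be a finitely generated field. The derivations $\delta:F\to\C$ form a complex vector space $W_F$, whose dimension is the transcendence degree of $F$. For a subspace $W\subset W_F$, the elements killed by all $\delta\in W$ form a subfield $F^W$ of $F$.

\begin{definition}
\label{defFix}
A number, a point or a line defined over $F$ is \emph{fixed} by $W$ if it is defined over $F^W$. Otherwise it is \emph{moving}.
\end{definition}

A moving line contains at most one fixed point, and a moving point lies on at most one fixed line. What is fixed remains fixed when $W$ is replaced by a subspace. We call the codimension of this subspace the \emph{cost} of the replacement. A given number can be made fixed at cost at most $1$, and a given point or line at cost at most $2$.

We need the following case of the main theorem of \cite{DGOS}. In the terminology of that paper, $M$ is a $(3,\tau,6)$-design matrix with blocks of size $1\times2$.

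\begin{thm}
\label{thmDGOS}
Let $M$ be a complex matrix with $n$ block columns, all blocks having size $1\times2$. Assume that
\begin{enumerate}
\item every row has at most three nonzero blocks;
\item any two block columns are both nonzero in at most six rows;
\item every block column contains $\tau$ nonzero blocks, of which at most $\tau/2$ are proportional to any given one.
\end{enumerate}
Then $\dim\ker M\leq 48n/(24+\tau)$.
\end{thm}

We deduce that in an arbitrary arrangement almost all the multiple points can be fixed at bounded cost. The linearization below is that of \cite{DGOS}. The use of Latin squares, and the idea of discarding poorly covered columns, come from \cite{BDWY}.

\begin{prop}
\label{propFix}
Let $\B$ be an arrangement of $n$ lines defined over $F$, let $W\subset W_F$ and let $\eta>0$. At cost at most $200/\eta$ one can achieve
$$\sum_p m_p(m_p-1)\leq\eta n^2,$$
where the sum is over the moving points of $\B$ with $m_p\geq3$.
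\end{prop}

\proof
If $\eta n<8$, we fix all the lines at cost at most $2n$. Otherwise choose an even integer $\tau$ with $\eta n/4\leq\tau\leq\eta n/2$.

After a change of coordinates over $\Q$, every intersection point $p=(x_p,y_p)$ is affine and every $H\in\B$ has an equation $y=a_Hx+b_H$. For $\delta\in W$ put $\xi_H=(\delta a_H,\delta b_H)\in\C^2$, and let $\lambda_p$ be the linear form $(u,v)\mapsto x_pu+v$. For $p\in H$ we have
$$\lambda_p(\xi_H)=\delta y_p-a_H\,\delta x_p.$$
The lines through $p$ have distinct slopes. Hence $\delta$ kills $x_p$ and $y_p$ as soon as $\lambda_p(\xi_H)=0$ for two of these lines. Moreover, any three lines $H_1,H_2,H_3$ through $p$ satisfy
\begin{equation}
\label{eqTriple}
\sum_{i \bmod 3}(a_{H_{i+1}}-a_{H_{i+2}})\,\lambda_p(\xi_{H_i})=0.
\end{equation}

For every $m\geq3$ there is a Latin square $(l_{ij})$ of order $m$ with $l_{ii}=i$. The $m(m-1)$ triples $(i,j,l_{ij})$ with $i\neq j$ have distinct entries, and any two symbols occur together in at most six of them. In this way we select $m_p(m_p-1)$ triples of lines at each point $p$ with $m_p\geq3$.

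We attach to each line a subspace $\Lambda_H\subset(\C^2)^*$, initially the whole space. A selected triple at $p$ is \emph{active} if $\lambda_p\in\Lambda_H$ for its three lines $H$. Suppose that some $\Lambda_H$ has a subspace $\Lambda'$ of codimension one such that fewer than $\tau$ active triples contain $H$ and have $\lambda_p\notin\Lambda'$. Then we replace $\Lambda_H$ by $\Lambda'$, and repeat. This stops after at most $2n$ steps. At the end at most $2n\tau\leq\eta n^2$ triples are inactive.

Let $M$ have one row \eqref{eqTriple} for each active triple, and the following additional rows. For each $H$ choose a basis of a complement $\Lambda_H^c$ of $\Lambda_H$. For each form in this basis add $\tau$ rows whose only nonzero block is this form, placed in the column of $H$.

Conditions (1) and (2) of Theorem \ref{thmDGOS} hold. Whether $\dim\Lambda_H$ is $0$, $1$ or $2$, the column of $H$ has at least $\tau$ blocks outside any given one-dimensional subspace of $(\C^2)^*$. If we keep only $\tau/2$ blocks from each larger proportionality class, at least $\tau$ nonzero blocks remain. So (3) holds too, and $\dim\ker M\leq48n/\tau\leq200/\eta$.

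For $\delta\in W$, let $\xi_H'$ be the vector which agrees with $\xi_H$ on $\Lambda_H$ and is killed by $\Lambda_H^c$. Then $\delta\mapsto(\xi_H')_H$ is a linear map $W\to\ker M$. Its kernel fixes every point which carries an active triple. All the triples at the other points are inactive, and the claim follows.
\endproof

The next lemma adapts the averaging argument of T.~Coulhon and L.~Saloff-Coste \cite{CSC} to groups which may be finite. We write $\sd$ for the symmetric difference.

\begin{lem}
\label{lemIso}
Let $G$ be a group generated by a finite set $N=N^{-1}$ containing $1$.

\noindent (i) If $R\geq1$ and $N^R\neq G$, then $|N^R|\geq R|N|/3$.

\noindent (ii) Let $G$ act freely on a set, and let $\Omega$ be a finite subset with $|g\Omega\setminus\Omega|\leq D$ for all $g\in N$. If $|N|\geq24D$, then there is a finite $G$-invariant set $\overline\Omega$, possibly empty, with $|\Omega\sd\overline\Omega|\leq4D$.
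\end{lem}

\proof
(i) Take a geodesic $1=g_0,g_1,\ldots,g_R$ in the Cayley graph. The sets $g_{3i}N$ with $3i+1\leq R$ are disjoint and lie in $N^R$, and there are at least $R/3$ of them.

(ii) Let $\overline\Omega$ be the union of the finite orbits having more than half of their elements in $\Omega$. Put $Z=\Omega\sd\overline\Omega$ and assume $Z\neq\emptyset$. Then $Z$ contains at most half of each finite orbit. Since $gZ\sd Z=g\Omega\sd\Omega$, the subadditive function $\ell(g)=|gZ\setminus Z|$ is at most $D$ on $N$.

Let $R=\lceil6|Z|/|N|\rceil$. By (i), either $N^R=G$ or $|N^R|\geq2|Z|$. In both cases, since the action is free, each $z\in Z$ is sent into $Z$ by at most half of the elements of $N^R$. So some $g\in N^R$ has $\ell(g)\geq|Z|/2$. On the other hand $\ell(g)\leq RD\leq|Z|/4+D$. Hence $|Z|\leq4D$.
\endproof

\section{Proof of Theorem \ref{thmA}}

Choose an arrangement $\A$ such that $E$ is a twist of $E_\A$, \emph{with $d$ as small as possible}. Let $F$ be generated by the ratios of the coefficients of each line of $\A$. Then $E$ is defined over $F$, so $\td(E)\leq\dim W_F$. A subspace of $W_F$ fixing all the lines is zero. It is therefore enough to fix all the lines at total cost at most $C/\eps^2$, starting from $W=W_F$. Since $\dim W_F\leq2d$, we may assume $d\geq4000/\eps$.

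Let $O$ be a point of maximal multiplicity $m$. The lines of $\A$ through $O$ are called \emph{vertical}, and $U$ denotes the set of the other lines. Write $|U|=d-m=e+j$. Lemma \ref{lemN} (iii) gives $j\geq\sigma$, hence
\begin{equation}
\label{eqJ}
j>0 \qquad\text{and}\qquad \gamma\leq(1-\eps)j.
\end{equation}
Let $b$ be the largest number of lines of $U$ through one point, let $O'$ be such a point, and put $t=|U|-b$. As $b\leq m$, we have
\begin{equation}
\label{eqT}
t\geq|U|-m=2j-1.
\end{equation}

\medskip
\noindent{\bf Case 1: $t\geq d/1000$.}
Put $\rho=\eps/4000$. A line $H\in U$ meets the vertical lines in $m$ points. By Lemma \ref{lemN} (i) it has at most $e+1+\gamma-m=j+\gamma$ other intersection points. So at most $j+\gamma$ lines of $U$ meet $H$ in a double point of $\A$. Also, any given point of $H$ is missed by at least $t$ lines of $U$. By \eqref{eqJ} and \eqref{eqT},
$$t-j-\gamma\geq\eps t/2-1\geq\rho d.$$
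A moving line has at most one fixed point, so we obtain the following, for any $W$.

\smallskip
$(*)$ \emph{If $H\in U$ is moving, then at least $\rho d$ other lines of $U$ meet $H$ in moving points of multiplicity at least three.}
\smallskip

Fix $O$, and apply Proposition \ref{propFix} to $\A$ with $\eta=\rho^2/4$. Let $\mu$ be the number of moving lines in $U$. Counting ordered pairs of lines and using $(*)$, we get $\mu\rho d\leq\eta d^2$, that is $\mu\leq\rho d/4$. This remains true when $W$ is made smaller.

Suppose that some $H\in U$ is moving. At most $\mu$ of the points in $(*)$ lie on a second moving line of $U$, and each of them lies on at most one fixed line. These points account for at most $2\mu\leq\rho d/2$ of the lines in $(*)$.

Through any of the remaining points passes exactly one line $H'\neq H$ of $U$, and $H'$ is fixed. So there are at least $\rho d/2$ such points. Each has multiplicity at least three, hence lies on a vertical line. This vertical line is moving, because the point is moving and $H'$ is fixed.

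Now fix $H$, at cost at most $2$. The points $H\cap H'$ become fixed, and therefore so do at least $\rho d/2$ vertical lines which were moving. This step can occur at most $2/\rho$ times, and afterwards all the lines of $U$ are fixed.

Finally, a vertical line $V$ has $n_V\leq e+1+\gamma<|U|+1$. Hence two lines of $U$ meet on $V$, and $V$ is fixed as well. The total cost is at most $2+800/\rho^2+4/\rho\leq C/\eps^2$.

\medskip
\noindent{\bf Case 2: $t<d/1000$.}
The line $L=OO'$ belongs to $\A$. Otherwise Lemma \ref{lemN} (ii) would give $e+1-\gamma\leq n_L\leq t+2$, and then $d\leq3t+4$ by \eqref{eqJ} and \eqref{eqT}.

Put $a=m-1$. The point $O'$ has multiplicity $b+1$, so $b\leq a$. From $2e=a+b+t$ and $e+j=b+t$ we get $2j=t-(a-b)$. Hence
\begin{equation}
\label{eqAB}
0\leq a-b<t,\qquad j\leq t/2,\qquad b>0.49\,d.
\end{equation}
A projective change of coordinates over $F$ alters the transcendence degree of the field of coefficients by at most $8$, and it preserves the minimality of $d$. Allowing for this cost, we may assume that
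$$\A=\A(X,Y,T),\qquad |X|=a,\quad |Y|=b,\quad |T|=t,\quad \mathrm{id}\in T.$$
The line $x=\varphi(y)$ has at least $1+|X\cup\varphi Y|$ intersection points. So Lemma \ref{lemN} (i) yields
\begin{equation}
\label{eqDef}
|X\sd\varphi Y|\leq2(e+\gamma)-a-b=t+2\gamma\leq2t\qquad\text{for all }\varphi\in T.
\end{equation}
Let $\Gamma$ be the group of affine maps generated by $T$. Recall that a finite group of affine maps of $\C$ is a cyclic group of rotations about one point.

\medskip
\noindent\emph{Step 1. The maps in $T$ can be fixed at cost at most $2\cdot10^7$.}
If $\Gamma$ is finite, it suffices to fix its center of rotation, since derivations kill roots of unity.

If $\Gamma$ is infinite, we produce more lines by composing the maps in $T$, a device which goes back to G.~Elekes \cite{El}. Put $N=T\cup T^{-1}$ and $R=\lfloor d/(100t)\rfloor\geq d/(200t)$. By \eqref{eqDef}, applied to $\varphi$ and to the identity, $|gX\setminus X|\leq2t$ for $g\in N$. Hence
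$$|gY\setminus X|\leq2t+2Rt\leq d/40\qquad\text{for } g\in N^R.$$
By Lemma \ref{lemIso} (i), we can choose a subset $T'\subset N^R$ with $\lceil d/600\rceil$ elements. The arrangement $\A(X,Y,T')$ is defined over $F$ and has at most $2d$ lines. Apply Proposition \ref{propFix} to it with $\eta=10^{-5}$.

A pair $(g,c)\in T'\times Y$ with $g(c)\in X$ gives two lines through the point $(g(c),c)$, which has multiplicity at least three. This point is moving for at most $4\eta d^2$ pairs. So some $g\in T'$ occurs in at most $2400\eta d\leq d/40$ of these pairs. For this $g$, at least $b-d/20$ elements $c\in Y$ are fixed and have a fixed image $g(c)\in X$.

Consequently $Y$ has at most $d/20$ moving elements, and $X$ has at most $t+d/20$. By \eqref{eqDef}, each line $x=\varphi(y)$ with $\varphi\in T$ now contains at least $b-3t-d/10\geq2$ fixed points of $X\times Y$. So it is fixed.

\medskip
\noindent\emph{Step 2. The orbits of moving numbers.}
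Keep the space $W$ obtained in Step 1, and let $\Xi\subset F$ be the set of moving numbers. The group $\Gamma$ is defined over $F^W$. It therefore preserves $\Xi$ and acts freely on it, because a solution of $g(c)=c$ with $g\neq1$ lies in $F^W$.

From now on, an \emph{orbit} is a $\Gamma$-orbit $o\subset\Xi$ which meets $X\cup Y$. Fixing one number in each orbit fixes all of $\A$. So it remains to bound the number $s$ of orbits. Put
$$X_o=X\cap o,\qquad Y_o=Y\cap o,\qquad w_o(\varphi)=|X_o\sd\varphi Y_o|.$$
By \eqref{eqDef},
\begin{equation}
\label{eqW}
\sum_o w_o(\varphi)\leq2t\qquad\text{for all }\varphi\in T.
\end{equation}

For $c\in\Xi$, let $h(c)$ be the number of $\varphi\in T$ with $\varphi^{-1}(c)\in Y$, and let $h'(c)$ be the number of $\varphi\in T$ with $\varphi(c)\in X$. Since the action is free, the lines $x=c$ and $y=c$ have respectively
\begin{align*}
1+b+t-h(c)&=e+1+j-h(c),\\
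1+a+t-h'(c)&=e+1+(t-j)-h'(c)
\end{align*}
intersection points. By \eqref{eqJ} and \eqref{eqAB} we have $j+\gamma\leq(1-\eps/2)t$. Hence Lemma \ref{lemN} (i) and (ii) give
\begin{equation}
\label{eqH}
\begin{aligned}
c\in X&\ \Rightarrow\ h(c)>0, &\qquad c\notin X&\ \Rightarrow\ h(c)\leq(1-\eps/2)t,\\
c\in Y&\ \Rightarrow\ h'(c)\geq\eps t/2, &\qquad c\notin Y&\ \Rightarrow\ h'(c)<t.
\end{aligned}
\end{equation}
We claim that every orbit satisfies
\begin{equation}
\label{eqOrb}
|X_o|\geq\eps t/2\qquad\text{and}\qquad|o\setminus Y_o|\geq\eps t/2.
\end{equation}
The first column of \eqref{eqH} shows that $Y_o\neq\emptyset$, and then gives the first inequality. Suppose that the second one fails. Then every $c\in o$ has $h(c)>(1-\eps/2)t$, so $X_o=o$. It follows that $h'(c)=t$ on $o$, so $Y_o=o$. In particular $\Gamma$ is finite. After a translation taking its center of rotation to $0$, Lemma \ref{lemDel} applies to $o$ and contradicts the minimality of $d$. This proves \eqref{eqOrb}.

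\medskip
\noindent\emph{Step 3. Counting the orbits.}
By \eqref{eqOrb}, the set $Y_o$ is not $\Gamma$-invariant, so $w_o(\varphi)\geq1$ for some $\varphi$. Hence $s\leq2t^2$ by \eqref{eqW}, and we may assume $t\geq3$.

Put $D=\eps t/300$ and $T_o=\{\varphi\in T \ : \ w_o(\varphi)\leq D\}$. Call an orbit \emph{regular} if $|T_o|\geq3t/4$. Summing \eqref{eqW} over $T$, we see that at most $8t/D=2400/\eps$ orbits are not regular.

Let $o$ be regular and let $N=\{\varphi\psi^{-1} \ : \ \varphi,\psi\in T_o\}$. For $g\in N$ we have $|gX_o\sd X_o|\leq2D$, that is $|gX_o\setminus X_o|\leq D$. Moreover $|N|\geq3t/4\geq24D$. Lemma \ref{lemIso} (ii) gives a finite set $\overline X\subset o$, invariant under $N$, with
$$|X_o\sd\overline X|\leq4D.$$
By \eqref{eqOrb}, the set $\overline X$ is not empty. Its stabilizer $K_o$ in $\Gamma$ is therefore finite. Choose $\psi\in T_o$. Then $T_o\subset K_o\psi$, and so $|K_o|\geq3t/4$.

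If $K_o=\Gamma$, then $\overline X=o$ and $|o\setminus Y_o|=|o\setminus\psi Y_o|\leq5D$, against \eqref{eqOrb}. So $K_o\neq\Gamma$. Since $T$ contains the identity and generates $\Gamma$, it is not contained in $K_o\psi$.

Take any $\varphi\in T\setminus K_o\psi$, and put $g=\varphi\psi^{-1}$ and $\ell=|g\overline X\setminus\overline X|$. We claim that $\ell>|K_o|/24$. If not, apply Lemma \ref{lemIso} (ii) to $\overline X$ and to the generating set $K_o\cup\{g,g^{-1}\}$. It gives a set invariant under $K_o$ and $g$ which differs from $\overline X$ in at most $4\ell<|K_o|$ elements. Both sets are unions of free $K_o$-orbits, so they are equal. Then $g\in K_o$, a contradiction.

By the triangle inequality, $2\ell=|\overline X\sd g\overline X|\leq w_o(\varphi)+9D$. Since $9D\leq|K_o|/24$, we obtain
\begin{equation}
\label{eqK}
w_o(\varphi)\geq|K_o|/24\geq t/32\qquad\text{for all }\varphi\in T\setminus K_o\psi.
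\end{equation}
Comparing with \eqref{eqW}, we also get $|K_o|\leq48t$.

For two regular orbits $o$ and $o'$ we have
$$|K_o\cap K_{o'}|\geq|T_o\cap T_{o'}|\geq t/2>1.$$
So $K_o$ and $K_{o'}$ have the same center of rotation, and their intersection has index at most $96$ in each of them. A finite rotation group is determined by its center and its order. Hence at most $96^2$ different groups $K$ occur as $K_o$.

For such a group $K$, the coset $K\psi$ is the only right coset containing more than half of $T$. It is thus the same for all $o$ with $K_o=K$. Choose $\varphi\in T$ outside this coset. Then \eqref{eqW} and \eqref{eqK} show that at most $64$ regular orbits have $K_o=K$. Therefore
$$s\leq2400/\eps+64\cdot96^2.$$
The total cost in Case 2 is at most $8+2\cdot10^7+s\leq C/\eps^2$, and Theorem \ref{thmA} is proved. \qed

\section{The logarithmic locus in the moduli space}

To deduce Theorem \ref{thmB} we need two classical dimension counts, whose proofs we recall.

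\begin{lem}
\label{lemCodim}
(i) The bundles in $\M_\Delta$ with $\sigma(E)=\sigma$ form a subset of codimension at least $\Delta-\sigma^2-3\sigma-1$.

\noindent (ii) The bundles in $\M_\Delta$ with $\gamma(E)=\gamma$ form a subset of codimension at least $2\gamma-3$.
\end{lem}

\proof
(i) Twist $E$ so that $c_1(E)=2\sigma$. Then $H^0(E(-1))=0$, and a nonzero section of $E$ gives a Bourbaki sequence
$$0\to\OO\to E\to\I_Z(2\sigma)\to0,$$
where $Z$ is a finite scheme of length $c_2(E)=\Delta+\sigma^2$. The sequence shows that $H^0(\I_Z(2\sigma-3))=0$. By Serre duality,
$$\dim\Ext^1(\I_Z(2\sigma),\OO)=h^1(\I_Z(2\sigma-3))=\Delta+\sigma^2-(2\sigma-1)(\sigma-1).$$
The scheme $Z$ depends on $2(\Delta+\sigma^2)$ parameters, and the extension class matters only up to a scalar. So these bundles depend on at most $3\Delta+\sigma^2+3\sigma-2$ parameters, out of $4\Delta-3$.

(ii) We may assume $\gamma\geq1$. A stable bundle $E$ satisfies
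$$H^2(\End(E)(-1))=H^0(\End(E)(-2))^*=0.$$
Hence $H^1(\End(E))\to H^1(\End(E|_L))$ is surjective for every line $L$. It follows that restriction to $L$ is a smooth map between the bases of the versal deformations. In a versal family of bundles on $\PP^1$, the splitting type $(p,q)$ with $p>q$ occurs in codimension $p-q-1$, see \cite{Br}. So a given line is a jumping line of order $\gamma$ in codimension $2\gamma-1$, and the lines form a family of dimension two.
\endproof

\begin{proof}[Proof of Theorem \ref{thmB}]
There is nothing to prove unless $2\sqrt\Delta>3\cdot10^5$. In that case $\eps=\sqrt{C/\Delta}<1$. By Theorem \ref{thmA}, a logarithmic bundle $E\in\M_\Delta$ satisfies one of the following conditions.

\begin{enumerate}
\item $\sigma(E)\leq\sqrt\Delta-3$. By Lemma \ref{lemCodim} (i), these bundles have codimension at least $3\sqrt\Delta-1$.

\item $\gamma(E)>(1-\eps)(\sqrt\Delta-3)\geq\sqrt\Delta-\sqrt C-3$. By Lemma \ref{lemCodim} (ii), these bundles have codimension at least $2\sqrt\Delta-2\sqrt C-9$.

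\item $\td(E)\leq C/\eps^2=\Delta$. The space $\M_\Delta$ is defined over $\Q$. Hence $E$ lies on one of its countably many closed subvarieties which are defined over $\Q$ and have dimension at most $\Delta$. These have codimension at least $3\Delta-3$.
\end{enumerate}
Since $2\sqrt C+9<3\cdot10^5$, all three codimensions are at least $2\sqrt\Delta-3\cdot10^5$. The last claim follows, because a complex variety is not a countable union of subvarieties of positive codimension.
\end{proof}

The non-logarithmic bundles found in this way have large transcendence degree. This leaves the following arithmetic problem.

\begin{question}
\label{q1}
Is there a rank two bundle on $\PP^2$, defined over a number field, which is not logarithmic?
\end{question}

\end{document}
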